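\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=15cm,textheight=21cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tO}{\widetilde\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On Coron's problem for critical systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the critical system
\[
-\Delta u_i=\sum_{j=1}^m\beta_{ij}|u_j|^{\frac{2^*}{2}}|u_i|^{\frac{2^*-4}{2}}u_i\quad\text{in }\Omega_\eps,\qquad u_i=0\quad\text{on }\pa\Omega_\eps,
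\]
where $\Omega_\eps$ is a bounded domain of $\R^3$ or $\R^4$ with holes of radius of order $\eps$. Pistoia and Soave constructed solutions whose components, or groups of components, blow up at different holes. We give a short and self-contained proof of their result. It needs no expansion of the energy, no derivative of the remainder and no blow-up analysis. It also gives an explicit range for the couplings, and it shows that the grouped solutions are always positive.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves of coupled Gross--Pitaevskii equations, which model mixtures of condensates and incoherent light beams, solve systems of the form
\[
-\Delta u_i+\omega_iu_i=\sum_{j=1}^m\beta_{ij}|u_j|^{\frac{p+1}{2}}|u_i|^{\frac{p-3}{2}}u_i,\qquad i=1,\dots,m.
\]
Two components cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. Any component may be set equal to zero, so the real question is whether there are solutions with all components positive. For the critical exponent $p=2^*-1$ and $\omega_i<0$, this question was studied in \cite{ChZo} by variational methods and in \cite{PiTa} by a perturbation argument.

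When $\omega_i=0$ the shape of the domain is decisive, as it is for the single equation $-\Delta u=u^{2^*-1}$. That equation has no positive solution in a bounded star-shaped domain. It has one if the domain has a small hole, by Coron \cite{Co}, or more generally nontrivial $\mathbb Z_2$-homology, by Bahri and Coron \cite{BaCo}. The concentration of solutions at shrinking holes is described in \cite{GeMuPi,Le,LiYaYa,Rey}. Pistoia and Soave \cite{PiSo} extended this picture to systems in dimensions three and four. Later, towers of bubbles at a single hole were found in \cite{PiSoTa}, and two competing components in dimension $N\ge5$ were treated in \cite{GaGuZh}.

The proof in \cite{PiSo}, the only one known to us, is a Lyapunov--Schmidt reduction with a $C^1$ expansion of the reduced energy, supported by five appendices of estimates. Our aim is to replace it by a much shorter argument. Statement numbers from \cite{PiSo} refer to the arXiv version of October 2016.

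Let $\Omega\subset\R^N$, $N\in\{3,4\}$, be a smooth bounded domain, let $a_1,\dots,a_\ell\in\Omega$ be distinct, and let $r_1,\dots,r_\ell>0$. (Concentric holes, which are allowed in \cite{PiSo}, count as one.) Fix real numbers $\beta_{ij}=\beta_{ji}$ with $\mu_i:=\beta_{ii}>0$, and put
\[
n:=\frac{N}{N-2}\in\{2,3\},\qquad p:=2n-1=2^*-1,\qquad \Omega_\eps:=\Omega\setminus\bigcup_{h=1}^\ell\overline{B_{r_h\eps}(a_h)}.
\]
The problem is
\begin{equation}\label{system}
-\Delta u_i=\sum_{j=1}^m\beta_{ij}|u_j|^{n}|u_i|^{n-2}u_i\quad\text{in }\Omega_\eps,\qquad u_i=0\quad\text{on }\pa\Omega_\eps,\qquad i=1,\dots,m.
\end{equation}
The bubbles
\[
U_{\delta,\xi}(x):=\alpha_N\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\frac{N-2}{2}},\qquad \alpha_N:=(N(N-2))^{\frac{N-2}4},
\]
solve $-\Delta U=U^p$ in $\R^N$. We denote by $P_\eps$ the orthogonal projection of $\D^{1,2}(\R^N)$ onto $H^1_0(\Omega_\eps)$, and by $H(\cdot,a)$ the positive harmonic function in $\Omega$ which equals $|\cdot-a|^{2-N}$ on $\pa\Omega$. Finally,
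\[
H_h:=H(a_h,a_h),\qquad d_h^*:=r_h^{1/2}H_h^{-\frac1{2(N-2)}}.
\]

We begin with the case in which each component has its own hole.

\begin{theorem}\label{thm1}
Let $m\le\ell$. If $N=4$, assume that $\beta_{ij}<\min\{\mu_i,\mu_j\}$ for $i\ne j$; if $N=3$, the couplings are arbitrary. There are $\bar\eps,C>0$ such that, for $0<\eps<\bar\eps$, problem \eqref{system} has a solution with
\[
u_{i,\eps}=\mu_i^{-\frac1{p-1}}P_\eps U_{\delta_i,\xi_i}+\phi_{i,\eps}>0\quad\text{in }\Omega_\eps,\qquad \|\phi_{i,\eps}\|_{H^1_0(\Omega_\eps)}\le C\eps^{\frac{N-2}2},\qquad i=1,\dots,m.
\]
Here $\delta_i=d_i\sqrt\eps$ and $\xi_i=a_i+\delta_i\tau_i$, with $d_i\to d_i^*$ and $\tau_i\to0$ as $\eps\to0$.
\end{theorem}

This contains \cite[Theorem 1.1]{PiSo}, with the explicit threshold $\bar\beta=\min_i\mu_i$.

The same proof handles groups of components. Let $I_1,\dots,I_q$, with $q\le\ell$, be a partition of $\{1,\dots,m\}$ into nonempty sets. Given $c_1,\dots,c_m>0$, put $b_{ih}:=\sum_{j\in I_h}\beta_{ij}c_j^n$. We assume, for $h=1,\dots,q$:
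\begin{itemize}
\item[(C1)] $c_i^{n-1}b_{ih}=c_i$ for $i\in I_h$.
\item[(C2)] The solutions $(v_i)_{i\in I_h}$, with $v_i\in\D^{1,2}(\R^N)$, of
\[
-\Delta v_i=U_{1,0}^{p-1}\Big((n-1)v_i+n\sum_{j\in I_h}\beta_{ij}c_i^{n-1}c_j^{n-1}v_j\Big),\qquad i\in I_h,
\]
form a space of dimension $N+1$.
\item[(C3)] If $N=4$, then $b_{ih}<1$ for $i\notin I_h$.
\end{itemize}
Condition (C1) says that $(c_iU_{1,0})_{i\in I_h}$ solves the $h$-th subsystem in $\R^N$, and the system in (C2) is the linearization at this solution.

\begin{theorem}\label{thm2}
Assume {\rm(C1)--(C3)}. There are $\bar\eps,C>0$ such that, for $0<\eps<\bar\eps$, problem \eqref{system} has a solution with
\begin{equation}\label{form}
u_{i,\eps}=c_iP_\eps U_{\delta_h,\xi_h}+\phi_{i,\eps},\qquad \|\phi_{i,\eps}\|_{H^1_0(\Omega_\eps)}\le C\eps^{\frac{N-2}2},\qquad i\in I_h,\quad h=1,\dots,q.
\end{equation}
Here $\delta_h=d_h\sqrt\eps$ and $\xi_h=a_h+\delta_h\tau_h$, with $d_h\to d_h^*$ and $\tau_h\to0$ as $\eps\to0$. Every component is positive in $\Omega_\eps$.
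\end{theorem}

This contains \cite[Theorem 1.3]{PiSo}. Indeed (C1) and (C2) are the hypotheses made there, and (C3) holds if all couplings between different groups are less than $\bar\beta:=\min_h(\sum_{j\in I_h}c_j^2)^{-1}$. For $N=4$, positivity is obtained in \cite{PiSo} only when the couplings inside the groups are also negative or small. That this restriction can be dropped was anticipated in \cite[Remark 1.6]{PiSo}.

The last statement concerns the example of \cite[Theorem 1.2]{PiSo}, and is not used in the proof of the two theorems. Let $N=4$, $I_1=\{1,2\}$, $I_2=\{3\}$, and let $-\sqrt{\mu_1\mu_2}<\beta_{12}<\min\{\mu_1,\mu_2\}$ or $\beta_{12}>\max\{\mu_1,\mu_2\}$. Then (C1) holds with
\[
c_1^2=\frac{\beta_{12}-\mu_2}{\beta_{12}^2-\mu_1\mu_2},\qquad c_2^2=\frac{\beta_{12}-\mu_1}{\beta_{12}^2-\mu_1\mu_2},\qquad c_3^2=\frac1{\mu_3}.
\]
Let $\Sigma$ be the set of those $\beta_{12}$ for which $\Lambda:=3-2\beta_{12}(c_1^2+c_2^2)$ equals $k(k+1)/2$ for some integer $k\ge1$. We shall see that $\Sigma$ is a sequence which starts at $0$ and decreases to $-\sqrt{\mu_1\mu_2}$.

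\begin{proposition}\label{prop3}
In this setting, assume {\rm(C3)}.
\begin{itemize}
\item[(i)] If $\beta_{12}\notin\Sigma$, or if $\beta_{13}=\beta_{23}$, the conclusion of Theorem \ref{thm2} holds.
\item[(ii)] If $\beta_{12}\in\Sigma$ and $\beta_{13}\ne\beta_{23}$, there is no sequence of solutions with $\eps\to0$ which satisfies \eqref{form} with $(d_h,\tau_h)$ in a compact subset of $(0,\infty)\times\R^4$.
\end{itemize}
\end{proposition}

The set $\Sigma$ is not excluded in \cite[Theorem 1.2]{PiSo}. Part (ii) shows that this statement needs a correction, and part (i) proves it in all the remaining cases. The degeneracy of synchronized bubbles at special couplings is a known phenomenon; see \cite{GlGrTr,PePeWa}.

\begin{remark}
Three observations make the proof short. First, the linearized operator is, up to $o(1)$ in norm, a \emph{product} of invertible operators on $\R^N$, one for each bubble. Second, the remainder is of the same order as the leading term of the reduced equations, so these equations can be read off the error of the ansatz. Third, wherever one component is negative, its whole group is bounded by the remainder, and this gives positivity.

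The ansatz and the reduced function come from \cite{GeMuPi,PiSo}. Lemma \ref{lemA} is a weak form of \cite[Lemma 3.1]{GeMuPi}, and we prove it in full. Adding the projection onto the kernel to the linearized operator is a classical device of E.~Schmidt; see \cite{VaTr}. Building a multi-bump inverse from one-bump inverses is a familiar principle in gluing, as in \cite{An}, and the decoupling in Lemma \ref{lem:dec} resembles that of distant potential wells in \cite{KlSi}. Solving the reduced equations by degree theory goes back at least to \cite{FlWe}. For Coron's problem with $N\ge5$ this is done in \cite{GaGuZh}, where the dilation by $\sqrt\eps$ and the values $d_h^*$ also appear.
\end{remark}

\begin{remark}\label{rem:const}
The couplings are fixed before $\eps$ tends to $0$. Thus $\bar\eps$ and $C$ may depend on them, as do the constants in \cite{PiSo}. Some dependence is unavoidable. Let $m=2$, and suppose that $\bar\eps$, $C$ and a compact range for $(d_i,\tau_i)$ could be chosen independently of $\beta_{12}<0$. Testing the first equation with $u_1$ bounds $|\beta_{12}|\int u_1^nu_2^n$. Letting $\beta_{12}\to-\infty$ with $\eps$ fixed, we would get a weak limit of the form \eqref{form} with $u_1u_2=0$. On a fixed ball away from the holes, both projected bubbles are at least $c\,\eps^{(N-2)/4}$ by \eqref{lower}. This contradicts the bound on the remainder when $\eps$ is small.
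\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:scheme} splits the problem into an equation for the remainder and a finite-dimensional equation. These are solved in Sections \ref{sec:rem} and \ref{sec:red}. Section \ref{sec:three} proves Proposition \ref{prop3}. The only computation, that of the error of the ansatz, is in Appendix \ref{app}.

\subsection*{Notation and preliminary results}
We write $\langle u,v\rangle=\int_{\R^N}\nabla u\cdot\nabla v$ for scalar or vector functions, $\|\cdot\|$ for the associated norm and operator norm, and $|\cdot|_s$ for the norm of $L^s(\R^N)$. Functions in $H^1_0$ are extended by zero. By the Sobolev inequality, $(-\Delta)^{-1}$ is bounded from $L^{2N/(N+2)}$ to $\D^{1,2}$. If $Q\in L^{N/2}$, the operator $v\mapsto(-\Delta)^{-1}(Qv)$ on $\D^{1,2}$ is compact and has norm at most $C|Q|_{N/2}$. If $w>0$ is smooth and superharmonic in $\R^N$, then
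\begin{equation}\label{hardy}
\int_{\R^N}\frac{-\Delta w}{w}\,v^2\le\|v\|^2\qquad\text{for all }v\in\D^{1,2}(\R^N),
\end{equation}
as one sees by expanding $\int|\nabla v-v\nabla w/w|^2\ge0$ for test functions $v$.

Apart from textbook tools, the proof of the two theorems uses two quoted results.
\begin{itemize}
\item The solutions of $-\Delta v=pU_{1,0}^{p-1}v$ in $\D^{1,2}(\R^N)$ form a space of dimension $N+1$ \cite[Lemma A.1]{BiEg}.
\item If $u\in H^1_0$ solves $-\Delta u=Qu$ in a bounded domain and $Q\in L^{N/2}$, then $u\in L^s$ for all $s<\infty$ \cite{BrKa}.
\end{itemize}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}: the reduction scheme}\label{sec:scheme}

Theorem \ref{thm1} is the case $I_h=\{h\}$, $c_h=\mu_h^{-1/(p-1)}$ of Theorem \ref{thm2}. In this case (C2) is the first result just quoted, and (C3) reads $\beta_{ih}<\mu_h$. It is therefore enough to prove Theorem \ref{thm2}.

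Put
\[
t:=\sqrt\eps,\qquad \sigma:=t^{N-2}=\eps^{\frac{N-2}2}.
\]
The dilation $u\mapsto t^{(N-2)/2}u(t\,\cdot)$ preserves the equations and the norm $\|\cdot\|$. It replaces $\Omega_\eps$ by $\tO:=\Omega_\eps/t$, whose holes have centres $y_h:=a_h/t$ and radii $r_ht$. It replaces $P_\eps$ by the orthogonal projection $P$ onto $H^1_0(\tO)$, which we apply to vectors componentwise.

For parameters $\lambda_h=(d_h,\zeta_h)\in(0,\infty)\times\R^N$, let
\[
U_h:=U_{d_h,\,y_h+\zeta_h},\qquad V_h:=PU_h,\qquad h=1,\dots,q.
\]
Thus $U_h$ is the dilation of $U_{\delta_h,\xi_h}$ with $\tau_h=\zeta_h/d_h$, and $0\le V_h\le U_h$ by the maximum principle. The vector $\lambda=(\lambda_1,\dots,\lambda_q)$ varies in a fixed closed ball $X\subset((0,\infty)\times\R^N)^q$ centred at $\lambda^*:=((d_h^*,0))_h$. \emph{All constants and all symbols $O(\cdot)$, $o(\cdot)$ refer to $t\to0$ and are uniform in $\lambda\in X$. For operators they refer to the operator norm.}

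Let $\pa_0,\dots,\pa_N$ be the derivatives with respect to the entries of $\lambda_h$. From the formula for the bubble, $U_h$ is comparable to $(1+|y-y_h|)^{2-N}$ and $|\pa_sU_h|\le CU_h$. In particular $\int U_h^\gamma\le C$ for each $\gamma>n$. If $h\ne k$, every point lies at distance at least $|a_h-a_k|/(2t)$ from $y_h$ or from $y_k$. Hence
\begin{equation}\label{far}
\min\{U_h,U_k\}\le C\sigma,\qquad \int_{\R^N} U_h^nU_k^n\le C\sigma^{3/2}\int_{\R^N}(U_h+U_k)^{2n-3/2}=O(\sigma^{3/2}).
\end{equation}

On positive functions, the right-hand side of \eqref{system} agrees with the homogeneous \emph{polynomial} map $f$ of degree $p$ given by
\[
f_i(u):=\sum_{j=1}^m\beta_{ij}u_i^{n-1}u_j^n.
\]
We shall solve $-\Delta u=f(u)$ and check positivity afterwards. On $\D:=\D^{1,2}(\R^N,\R^m)$ define $\F(u):=(-\Delta)^{-1}f(u)$. By the H\"older and Sobolev inequalities, $\F$ is a continuous polynomial map, so $\F'$ is Lipschitz on bounded sets. Since $f$ is a gradient, $\F'(u)$ is self-adjoint. The Dirichlet problem in $\tO$ is the equation $u=P\F(u)$ in $\D$.

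Let $\mf c_h\in\R^m$ have entries $c_i$ for $i\in I_h$ and $0$ for $i\notin I_h$, and put $\mf U_h:=\mf c_hU_h$. By (C1) we have $f(\mf c_h)=\mf c_h$, that is, $\F(\mf U_h)=\mf U_h$. The approximate solution and its error are
\[
W:=\sum_h\mf c_hV_h=P\sum_h\mf U_h,\qquad E:=\F(W)-\sum_h\mf U_h.
\]
Let $\Pi_h$ be the orthogonal projection of $\D$ onto the span of the $N+1$ independent functions $Z_{h,s}:=\mf c_h\pa_sU_h$. We look for $\phi\in\D$ and $\lambda\in X$ such that
\begin{gather}
G(\phi):=W+\phi-P\F(W+\phi)+P\sum_h\Pi_h\phi=0,\label{eq:inf}\\
\Pi_h\phi=0,\qquad h=1,\dots,q.\label{eq:fin}
\end{gather}
Together these equations say that $u=W+\phi$ solves $u=P\F(u)$. Note that $G(0)=-PE$.

All that we need to know about $E$ is contained in the next statement, proved in Appendix \ref{app}.

\begin{proposition}\label{prop:err}
We have $\|E\|=O(\sigma)$ and
\[
\langle E,Z_{h,s}\rangle=-\kappa_h\,\sigma\,\pa_s\Psi_h(\lambda_h)+o(\sigma),\qquad \Psi_h(d,\zeta):=H_hd^{N-2}+\Big(\frac{r_hd}{d^2+|\zeta|^2}\Big)^{N-2},
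\]
where the $\kappa_h$ are positive constants.
\end{proposition}

\section{The equation for the remainder}\label{sec:rem}

This section proves the following result.

\begin{proposition}\label{prop:rem}
For small $t$ and every $\lambda\in X$, equation \eqref{eq:inf} has a solution $\phi_\lambda\in H^1_0(\tO,\R^m)$ which depends continuously on $\lambda$ and satisfies
\[
\|\phi_\lambda\|=O(\sigma),\qquad \|\Pi_h\phi_\lambda-\Pi_hE\|=o(\sigma).
\]
\end{proposition}

\subsection{Study of the linear part}
Put
\[
K_h:=\F'(\mf U_h),\qquad T_h:=K_h-\Pi_h,\qquad L:=\Id-\sum_hT_h.
\]
The operators $K_h$ and $\Pi_h$ are compact and self-adjoint. After the translation which takes $y_h$ to the origin, they do not depend on $t$, and they depend continuously on $\lambda_h$ in norm. Differentiating $\F(\mf U_h)=\mf U_h$ gives $K_h\Pi_h=\Pi_h$, and hence $\Pi_hK_h=\Pi_h$. By homogeneity, $K_h\mf U_h=p\mf U_h$.

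\begin{lemma}\label{lem:dec}
Let $S_h$ denote either $K_h$ or $\Pi_h$. Then $(\Id-P)S_h=o(1)$, and $S_hS_k=o(1)$ for $h\ne k$.
\end{lemma}

\begin{proof}
Up to translation, $S_h$ ranges in a fixed compact set of compact operators. Moreover $C_c^\infty(\R^N\setminus\{0\})$ is dense in $\D^{1,2}(\R^N)$. So for every $\eta>0$ there is $R>1$, independent of $t$ and $\lambda$, such that $S_h$ lies within $\eta$ of a finite sum $\sum_j\langle\cdot,\varphi_j\rangle\chi_j$ with $\varphi_j,\chi_j$ smooth and supported in $\{R^{-1}<|y-y_h|<R\}$. For small $t$ these annuli are pairwise disjoint and contained in $\tO$, and then both products vanish for the approximating operators. Hence both products have norm at most $C\eta$ for small $t$.
\end{proof}

\begin{lemma}\label{lem:lin}
For small $t$ the operator $L$ is invertible, and $\|L^{-1}\|\le C$. Moreover
\begin{equation}\label{lin}
G'(0)=L+o(1),\qquad \Pi_hL=\Pi_h+o(1),\qquad \Pi_hP=\Pi_h+o(1).
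\end{equation}
\end{lemma}

\begin{proof}
A function $v\in\ker(\Id-K_h)$ solves $-\Delta v=U_h^{p-1}Df(\mf c_h)v$, and
\[
\frac{\pa f_i}{\pa u_j}(u)=n\beta_{ij}u_i^{n-1}u_j^{n-1}+(n-1)\,\delta_{ij}\,u_i^{n-2}\sum_{k}\beta_{ik}u_k^n,
\]
with $\delta_{ij}$ the Kronecker symbol. For $i\notin I_h$, the $i$-th equation is $-\Delta v_i=0$ if $N=3$, and $-\Delta v_i=b_{ih}U_h^2v_i$ if $N=4$. So $v_i=0$, by (C3) and \eqref{hardy} with $w=U_h$. The equations with $i\in I_h$ form the system in (C2), up to translation and dilation. Thus $\ker(\Id-K_h)$ has dimension $N+1$, and it equals the range of $\Pi_h$.

If $(\Id-K_h+\Pi_h)v=0$, applying $\Pi_h$ gives $\Pi_hv=0$. Then $v\in\ker(\Id-K_h)$, so $v=\Pi_hv=0$. By the Fredholm alternative $\Id-T_h$ is invertible, and its inverse is uniformly bounded because $X$ is compact. By Lemma \ref{lem:dec},
\[
L=(\Id-T_1)(\Id-T_2)\cdots(\Id-T_q)+o(1),
\]
which proves the first assertion.

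Since $\Pi_hT_h=0$, the last two relations in \eqref{lin} follow from Lemma \ref{lem:dec}, by taking adjoints in the case of $\Pi_hP$. The same lemma gives $(\Id-P)\mf U_h=p^{-1}(\Id-P)K_h\mf U_h=o(1)$, so $\|W-\sum_h\mf U_h\|=o(1)$. The entries of $Df(\sum_h\mf U_h)-\sum_hDf(\mf U_h)$ are combinations of monomials of degree $p-1$ in $U_1,\dots,U_q$, each containing a factor $U_hU_k$ with $h\ne k$. By \eqref{far} and H\"older's inequality, they are $o(1)$ in $L^{N/2}$. Therefore $\F'(W)=\sum_hK_h+o(1)$, and
\[
G'(0)=\Id-P\F'(W)+P\sum_h\Pi_h=\Id-P\sum_hT_h+o(1)=L+o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:rem}}
By Proposition \ref{prop:err} and Lemma \ref{lem:lin}, there is a constant $M$ such that $\|L^{-1}PE\|\le M\sigma/2$. On the ball $\{\|\phi\|\le M\sigma\}$ of $\D$ we have, uniformly,
\[
G'(\phi)=G'(0)+O(\sigma)=L+o(1).
\]
So, for small $t$, the map $\phi\mapsto\phi-L^{-1}G(\phi)$ has Lipschitz constant at most $1/2$ on this ball. It sends $0$ to $L^{-1}PE$, so it maps the ball into itself. Its fixed point $\phi_\lambda$ solves \eqref{eq:inf}, and it is continuous in $\lambda$ because the map is. Equation \eqref{eq:inf} shows that $\phi_\lambda$ lies in the range of $P$. Finally,
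\[
0=G(\phi_\lambda)=-PE+L\phi_\lambda+o(\sigma).
\]
Applying $\Pi_h$ and using \eqref{lin}, we obtain $\Pi_h\phi_\lambda=\Pi_hE+o(\sigma)$. \qed

\section{The reduced problem}\label{sec:red}

It remains to choose $\lambda$ and to check positivity.

\begin{lemma}\label{lem:deg}
For small $t$ there is $\lambda_t\in X$ such that $\phi_{\lambda_t}$ satisfies \eqref{eq:fin}. Moreover $\lambda_t\to\lambda^*$ as $t\to0$.
\end{lemma}

\begin{proof}
Equations \eqref{eq:fin} say that $\lambda$ is a zero of the continuous map
\[
\Phi_t:X\to\R^{q(N+1)},\qquad \Phi_t(\lambda):=\big(-(\kappa_h\sigma)^{-1}\langle\phi_\lambda,Z_{h,s}\rangle\big)_{h,s}.
\]
By Propositions \ref{prop:rem} and \ref{prop:err}, $\Phi_t\to\nabla\Psi$ uniformly on $X$, where $\Psi(\lambda):=\sum_h\Psi_h(\lambda_h)$.

The gradient $\nabla_\zeta\Psi_h$ is a negative multiple of $\zeta$. The function $\Psi_h(d,0)=H_hd^{N-2}+r_h^{N-2}d^{2-N}$ has positive second derivative, and its derivative vanishes at $d_h^*$. So $(d_h^*,0)$ is the only critical point of $\Psi_h$. The Hessian there is diagonal, with one positive and $N$ negative entries. Thus $\lambda^*$ is the only zero of $\nabla\Psi$, and the Brouwer degree of $\nabla\Psi$ on $X$ is $\pm1$. For small $t$ the map $\Phi_t$ has the same degree, and therefore has a zero $\lambda_t$. Since $\nabla\Psi(\lambda_t)\to0$, we have $\lambda_t\to\lambda^*$.
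\end{proof}

\begin{lemma}\label{lem:pos}
Let $\lambda=\lambda_t$, $\phi=\phi_{\lambda_t}$ and $u=W+\phi$. For small $t$, all components of $u$ are positive in $\tO$.
\end{lemma}

\begin{proof}
Fix $i\in I_h$. We have $-\Delta u_i=Q_iu_i$ in $\tO$, with $Q_i:=u_i^{n-2}\sum_j\beta_{ij}u_j^n\in L^{N/2}$. Testing with $v:=\max\{-u_i,0\}$ gives
\[
\|v\|^2=\int_{\{u_i<0\}}Q_iv^2.
\]
On $\{u_i<0\}$ we have $0\le c_iV_h\le|\phi_i|$. Hence, on this set, $|u_j|\le C|\phi|$ for \emph{every} $j\in I_h$.

If $N=3$, it follows that $|Q_i|\le C|\phi||u|^3$ on $\{u_i<0\}$. This function is $o(1)$ in $L^{3/2}$, so $\|v\|^2\le o(1)\|v\|^2$.

If $N=4$, put $w:=\sum_kU_k$, and use (C3) to choose $b\in[0,1)$ with $b_{ik}\le b$ for all $k\ne h$. Since $\sum_kU_k^2\le w^{-1}\sum_kU_k^3+\sum_{k\ne k'}U_kU_{k'}$, on $\{u_i<0\}$ we have
\[
Q_i\le\sum_{k\ne h}b_{ik}V_k^2+C|\phi|(|\phi|+w)\le b\,\frac{-\Delta w}{w}+\sum_{k\ne k'}U_kU_{k'}+C|\phi|(|\phi|+w).
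\]
The last two terms are $o(1)$ in $L^2$, by \eqref{far} and $\|\phi\|=O(\sigma)$. So \eqref{hardy} gives $\|v\|^2\le(b+o(1))\|v\|^2$.

In both cases $v=0$ for small $t$, that is, $u_i\ge0$. Also $u_i\not\equiv0$, because $\|u_i-c_iU_h\|=o(1)$. By the Brezis--Kato lemma and elliptic regularity, $u$ is a bounded classical solution. Since $\tO$ is connected, the strong maximum principle gives $u_i>0$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm2}]
By Proposition \ref{prop:rem} and Lemmas \ref{lem:deg} and \ref{lem:pos}, the function $u=W+\phi_{\lambda_t}$ is a positive solution of $-\Delta u=f(u)$ in $\tO$ with zero boundary values. Moreover $\|\phi_{\lambda_t}\|\le C\eps^{(N-2)/2}$ and $\lambda_t\to\lambda^*$. Undoing the dilation, we obtain the required solution of \eqref{system}.
\end{proof}

\section{Proof of Proposition \ref{prop3}}\label{sec:three}

Write $\beta:=\beta_{12}$. For the group $\{1,2\}$, the matrix in (C2) is symmetric, with eigenvalues $3$ and
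\[
\Lambda=3-2\beta(c_1^2+c_2^2)=1+2\,\frac{(\mu_1-\beta)(\mu_2-\beta)}{\mu_1\mu_2-\beta^2}.
\]
By stereographic projection, $-\Delta Y=\nu U_{1,0}^2Y$ has a nonzero solution in $\D^{1,2}(\R^4)$ exactly when $\nu=k(k+1)/2$ with $k\ge1$, and the solutions are those $Y$ for which $Y/U_{1,0}$ is a spherical harmonic of degree $k-1$ on $\mathbb S^4$; see the appendix of \cite{BiEg}. Thus (C2) holds if and only if $\beta\notin\Sigma$. If $\beta>0$, then $\Lambda<3$ and $\Lambda\ne1$, so $\beta\notin\Sigma$. As $\beta$ decreases from $0$ to $-\sqrt{\mu_1\mu_2}$, the value $\Lambda$ increases strictly from $3$ to $+\infty$. This justifies the description of $\Sigma$ in the introduction.

\begin{proof}[Proof of {\rm(i)}]
If $\beta\notin\Sigma$, apply Theorem \ref{thm2}. If $\beta_{13}=\beta_{23}$, set $u_i=c_i(c_1^2+c_2^2)^{-1/2}w$ for $i=1,2$. Then \eqref{system} reduces to a system for $(w,u_3)$ with self-couplings $(c_1^2+c_2^2)^{-1}$ and $\mu_3$, and mutual coupling $\beta_{13}$. By (C3), Theorem \ref{thm1} applies to it.
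\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Suppose that such solutions exist. We use the dilated variables, with $y_1=0$ and $\sigma=t^2$. The estimates \eqref{far} and those of Appendix \ref{app} hold on any compact set of parameters. Put $w_i:=u_i/c_i$. Then $w_1-V_1$, $w_2-V_1$ and $w_3-V_2$ are $O(\sigma)$ in norm. By (C1), the difference $v:=w_1-w_2=O(\sigma)$ solves
\begin{gather*}
-\Delta v=Qv+c_3^2w_3^2(\beta_{13}w_1-\beta_{23}w_2),\\
Q:=w_1^2+w_1w_2+w_2^2-\beta(w_1+w_2)(c_2^2w_1+c_1^2w_2),
\end{gather*}
and $|Q-\Lambda V_1^2|_2=O(\sigma)$.

Since $\beta\in\Sigma$, a zonal harmonic provides a solution of $-\Delta Y=\Lambda U_1^2Y$ of the form $Y=U_1\,\pi(d_1U_1)$, where $\pi$ is a fixed polynomial with $\pi(0)=1$. Thus $|Y|\le CU_1$ and $|Y-U_1|\le CU_1^2$. By the maximum principle, $|Y-PY|\le C(U_1-V_1)$. Moreover $U_1^2$ is comparable to $\sigma|y|^{-2}$ on $\pa\tO$, and $\sigma|y|^{-2}\le CU_1^2$ in $\tO$. Comparing the harmonic function $(\Id-P)(Y-U_1)$ with $C\sigma|y|^{-2}$, we get
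\begin{equation}\label{PY}
|PY-V_1|\le CU_1^2\qquad\text{in }\tO.
\end{equation}
Now test the equation for $v$ with $PY$. By \eqref{rho}, $|\Lambda U_1^2Y-Q\,PY|_{4/3}=O(\sigma)$, so
\[
c_3^2\int w_3^2(\beta_{13}w_1-\beta_{23}w_2)PY=\int(\Lambda U_1^2Y-Q\,PY)\,v=O(\sigma^2).
\]
By \eqref{cross}, $U_1^2U_2$ and $U_1U_2^2$ are $O(\sigma)$ in $L^{4/3}$. So we may replace $w_1,w_2,w_3$ on the left by $V_1,V_1,V_2$ at the cost of $O(\sigma^2)$. By \eqref{PY} and \eqref{far} we may then replace $PY$ by $V_1$, because $\int U_1^3U_2^2\le C\sigma^2\int(U_1+U_2)^3$. Since $\beta_{13}\ne\beta_{23}$, we conclude that $\int V_1^2V_2^2=O(\sigma^2)$.

On the other hand, fix a small $\eta>0$. In the annulus $1\le|y|\le\eta/t$ we have $V_1\ge c|y|^{-2}$ by \eqref{rho}, and $V_2\ge c\sigma$ by \eqref{lower}. Hence $\int V_1^2V_2^2\ge c\sigma^2\log(\eta/t)$, which is a contradiction.
\end{proof}

\appendix
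\section{The error of the ansatz}\label{app}

Fix $h$, and translate so that $a_h=y_h=0$. Put
\[
\rho:=U_h-V_h,\qquad A:=\alpha_Nd_h^{\frac{N-2}2},\qquad B:=U_h(0),\qquad \theta(y):=H_hA+r_h^{N-2}B\,|y|^{2-N}.
\]

\begin{lemma}\label{lemA}
We have
\begin{equation}\label{rho}
0\le\rho\le C\sigma(1+|y|^{2-N})\qquad\text{in }\R^N\setminus\{0\}.
\end{equation}
Moreover $\sigma^{-1}\rho(y)\to\theta(y)$ for each $y\ne0$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
The function $\rho$ is harmonic in $\tO$ and equals $U_h$ outside $\tO$. A point outside $\tO$ satisfies $|y|\le r_ht$ or $|y|\ge c/t$, and in both cases \eqref{rho} is clear. The maximum principle extends \eqref{rho} to $\tO$.

Next consider the positive harmonic function
\[
\Theta(y):=A\,H(ty,0)+r_h^{N-2}B\,|y|^{2-N},\qquad y\in\tO.
\]
We compare it with $\sigma^{-1}U_h$ on each part of $\pa\tO$, recalling that $\sigma\le t$.
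\begin{itemize}
\item On $\pa\Omega/t$, both functions equal $A|ty|^{2-N}(1+O(t))$.
\item On $\{|y|=r_ht\}$, both equal $\sigma^{-1}B\,(1+O(t))$.
\item On $\{|y-y_k|=r_kt\}$ with $k\ne h$, both are $O(1)$, while $\sigma|y-y_k|^{2-N}=r_k^{2-N}$.
\end{itemize}
The maximum principle therefore gives
\begin{equation}\label{comp}
|\sigma^{-1}\rho-\Theta|\le Ct\,\Theta+C\sigma\sum_{k\ne h}|y-y_k|^{2-N}\qquad\text{in }\tO.
\end{equation}
A fixed $y\ne0$ belongs to $\tO$ for small $t$. At such a point the right-hand side tends to $0$, and $\Theta(y)\to\theta(y)$.
\end{proof}

We record one more consequence of \eqref{comp}, used only in Remark \ref{rem:const} and Section \ref{sec:three}. If $x=ty$ stays in a compact subset of $\Omega\setminus\{a_h\}$ and $|y-y_k|\ge1$ for all $k$, then
\begin{equation}\label{lower}
V_h(y)=\sigma A\big(|x-a_h|^{2-N}-H(x,a_h)+O(t)\big)\ge c\sigma,
\end{equation}
because the Green function of $\Omega$ is positive.

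\begin{proof}[Proof of Proposition \ref{prop:err}]
By (C1), for $i\in I_h$,
\begin{equation}\label{res}
-\Delta E_i=-c_i(U_h^p-V_h^p)+c_i^{n-1}V_h^{n-1}\sum_{k\ne h}b_{ik}V_k^n\qquad\text{in }\R^N.
\end{equation}
By \eqref{rho} and \eqref{far},
\begin{gather}
0\le U_h^p-V_h^p\le pU_h^{p-1}\rho\le C\sigma g,\qquad g(y):=\frac{1+|y|^{2-N}}{(1+|y|)^4},\notag\\
V_h^{n-1}V_k^n\le U_h^{n-1}U_k^n\le C\sigma\,(U_h^{p-1}+U_k^{p-1}).\label{cross}
\end{gather}
Since $N<6$, the functions $g$, $U_h^{p-1}$ and $U_k^{p-1}$ are bounded in $L^{2N/(N+2)}$. Hence $\|E\|=O(\sigma)$.

Now multiply \eqref{res} by $c_i\pa_sU_h$, integrate, and sum over $i\in I_h$. Since $|\pa_sU_h|\le CU_h$, the terms with $k\ne h$ contribute $O(\sigma^{3/2})$ by \eqref{far}. By Lemma \ref{lemA}, $\sigma^{-1}(U_h^p-V_h^p)\to pU_h^{p-1}\theta$ for each $y\neq0$, uniformly in $\lambda$. Dominated convergence, with the integrable majorant $Cg(y)(1+|y|)^{2-N}$, gives
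\[
\langle E,Z_{h,s}\rangle=-|\mf c_h|^2\,\sigma\int_{\R^N}\theta\,\pa_s(U_h^p)+o(\sigma).
\]
Let $\kappa:=(N-2)|\mathbb S^{N-1}|$. Since $-\Delta U_h=U_h^p$, the divergence theorem and the Newtonian representation of $U_h(0)$ give
\[
\int_{\R^N}U_h^p=\kappa A,\qquad \int_{\R^N}|y|^{2-N}U_h^p=\kappa B.
\]
Differentiating these two identities with respect to $\lambda_h$, we find
\[
\int_{\R^N}\theta\,\pa_s(U_h^p)=\kappa\big(H_hA\,\pa_sA+r_h^{N-2}B\,\pa_sB\big)=\frac\kappa2\,\pa_s\big(H_hA^2+r_h^{N-2}B^2\big)=\frac{\kappa\alpha_N^2}{2}\,\pa_s\Psi_h(\lambda_h).
\]
This is the assertion, with $\kappa_h=\frac12\kappa\alpha_N^2|\mf c_h|^2$.
\end{proof}

\end{document}
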